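\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tP}{\tilde{P}}
\allowdisplaybreaks

\title{Exact Mixing Thresholds for Universal Randomized Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

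\begin{document}
\maketitle

\begin{abstract}
Alice holds $n$ letters of a stationary source. Bob sends guesses through a memoryless channel until one arrives within distortion $D$ of her sequence. Cohen and Merhav proved that, for $\psi$--mixing sources and a noiseless channel, independent guesses from the Lempel--Ziv (LZ) distribution attain the optimal exponent of every moment of the guesswork.

We show that this theorem fails for general stationary ergodic sources, and we determine exactly which mixing rates suffice. Let $2^{-\lambda(k)}$ bound the mixing coefficient at distance $k$. For strong mixing, absolute regularity and maximal correlation, a universal strategy exists if and only if
\[
\sum_{k=n}^{2^n}\frac1{\lambda(k)}\longrightarrow0 .
\]
For $\phi$--mixing, one exists if and only if $\lambda(k)/k$ is unbounded. For the $\psi$ coefficient, finiteness at one distance suffices. When the condition holds, the LZ distribution is optimal for every channel, distortion measure, distortion level and moment. When it fails, every strategy is exponentially suboptimal for some binary source in the class, even without noise or distortion and for any prescribed moment.
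\end{abstract}

\section{Introduction}
Suppose that Alice has drawn a vector $\bY$ of length $n$ from a stationary source. Bob sends her guesses, possibly over a noisy channel, and she stops him as soon as the word she receives is within distortion $D$ of $\bY$. His cost is the $\rho$--th moment of the number of guesses. Cohen and Merhav \cite[Theorem 3]{CM} showed that if the source is $\psi$--mixing and the channel is noiseless, Bob needs no knowledge of the source, the distortion criterion or $\rho$. He attains the best exponent by drawing each guess $\bx$ independently, with probability proportional to $2^{-LZ(\bx)}$. They also obtained a universal strategy for noisy channels when the source is memoryless.

The LZ code attains the entropy rate of every stationary ergodic source, so one might expect the mixing hypothesis to be removable. Guesswork moments, however, are governed by exponentially rare events, about which ergodicity says little. This paper asks how much dependence universal guessing can tolerate.

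\subsection{Main Contributions}
We answer this question for each of the five classical mixing coefficients, for all monotone rates.

First, we prove that LZ guessing is optimal under any one of three conditions, with memory, noise and distortion present together. One condition is weaker than $\psi$--mixing. The other two concern the $\phi$ and $\alpha$ coefficients.

Second, we prove that these two rate conditions are necessary for the existence of any universal strategy. To this end we construct stationary sources, with a prescribed mixing rate, in which a secret set of words has exponentially enlarged probability. Thus, \emph{if a class defined by a mixing rate admits a universal strategy for lossless guessing at a single moment, then LZ guessing is universal on it for all channels, distortion criteria and moments}.

Third, we show that for exponentially $\phi$--mixing sources the loss can be almost as large as possible.

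Section~\ref{s:related} reviews earlier work, Section~\ref{s:notation} sets up the problem, and Section~\ref{s:main} states the results. Section~\ref{s:lemmas} contains three lemmas, from which Section~\ref{s:direct} derives sufficiency. Section~\ref{s:converse} proves necessity. The appendix contains two technical claims and the proof of the third result.

\section{Related Work}\label{s:related}
Following Massey \cite{Massey}, Arikan \cite{Arikan} related guesswork moments to R\'enyi entropy. Arikan and Merhav \cite{AM} introduced distortion and gave a universal list for memoryless sources.

\emph{Universality and Memory.} For lossless guessing of finite--state sources, Sundaresan \cite{Sun} proved the optimality of ordering by LZ length, and Merhav and Cohen \cite{MC} that of sampling from the LZ distribution. Hanawal and Sundaresan \cite{HS} related universal guessing to universal coding with an exponential cost. Merhav \cite{Mens} studied the LZ distribution as an ensemble for sample--wise lossy compression. The closest result to ours is \cite[Theorem 3]{CM}. From that paper we take the use of blocks separated by gaps, and the comparison of LZ with block--memoryless distributions.

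\emph{Noisy Channels.} Merhav \cite{Noisy} solved the noisy problem for memoryless sources without distortion. He also outlined an extension to sources and channels for which conditioning on the past changes probabilities by a bounded factor. Distortion was added, for memoryless sources, in \cite[Theorem 2]{CM}. Our expression \eqref{eK} is a block version of the dual formula in \cite[Lemma 2]{CM}.

\emph{Mixing and Large Deviations.} Bryc \cite{Bryc} and Bryc and Dembo \cite{BD} proved large deviation principles under super--exponential $\phi$--mixing. The latter paper also covers $\alpha(k)\ll\exp\{-k(\log k)^{1+\delta}\}$, and gives counterexamples among Doeblin chains. Our decoupling arguments follow this tradition of inserting gaps at successive scales. Those papers do not concern universality, and our exact $\alpha$ condition is weaker than theirs.

\emph{Negative Results and Constructions.} Shields \cite{Shields} and Shields and Weiss \cite{SW} built sources against a given code to exclude universal $o(n)$ bounds on expected redundancy. For guesswork moments, we obtain a loss in the exponent itself. Our construction uses synchronizing codes of Gilbert's type \cite{Gilbert}. Its signed expansion is related to the algebraic construction of one--dependent processes \cite{AGKV} and to hard--core gases with negative weights \cite{SS}.

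\section{Notation and Problem Statement}\label{s:notation}
\subsection{Basic Notation}
All alphabets are finite, logarithms are to base $2$, and intervals consist of integers. We write $y_B$ for the restriction of $\by$ to $B$, and $\calI\{\cdot\}$ for an indicator. Entropy and relative entropy are $H(\cdot)$ and $D(\cdot\|\cdot)$. The moment order is $\rho>0$, and $\theta=1/(1+\rho)$.

\subsection{Guessing with Noise and Distortion}
Alice holds $\bY=(Y_1,\dots,Y_n)$, drawn from a stationary source $P$ over $\calY$. Each guess $\bx\in\calX^n$ passes independently through a memoryless channel $W$ with output alphabet $\calZ$. It succeeds if the output satisfies $\sum_t d(Y_t,Z_t)\le nD$, where $d:\calY\times\calZ\to[0,\infty)$ and $D\ge0$. Let $w(\bx,\by)$ be its success probability when $\bY=\by$. As usual, we assume that zero distortion is attainable: for each $y$ there are $x,z$ with $W(z|x)>0$ and $d(y,z)=0$.

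A \emph{strategy} $\calG$ specifies, for each $n$, a possibly random list of guesses independent of $\bY$. With $G$ the index of the first success, put
\[
E_n(\calG)=\frac1n\log\bE\{G^\rho\},\qquad E_n^*=\inf_{\calG}E_n(\calG).
\]
The infimum allows full knowledge of $P,W,d,D$ and $\rho$. A strategy is \emph{asymptotically optimal} if $E_n(\calG)-E_n^*\to0$.

In the \emph{lossless problem}, $\calX=\calY$ and $w(\bx,\by)=\calI\{\bx=\by\}$. For this problem we use Arikan's bound \cite{Arikan} and an elementary counting bound, valid for every strategy and every $t>0$:
\begin{equation}\label{arikan}
E_n^*\le\frac{1+\rho}{n}\log\sum_{\by}P(\by)^\theta,
\qquad
\sum_{\by}\Pr\{G\le t\mid\by\}\le t .
\end{equation}

\subsection{The Universal Guessing Distribution}
Let $LZ(\bx)$ be the LZ78 code length, and $c=c(\bx)$ the number of complete phrases in the incremental parsing. These phrases are distinct. Uniformly in $\bx\in\calX^n$, we have \cite{ZL}
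\begin{equation}\label{lzfacts}
c=O(n/\log n),\qquad LZ(\bx)\le(c+1)\log\bigl(2|\calX|(c+1)\bigr)=c\log c+o(n).
\end{equation}
\emph{LZ guessing} draws independent guesses from $\tP(\bx)\propto2^{-LZ(\bx)}$. Kraft's inequality gives $\tP(\bx)\ge2^{-LZ(\bx)}$. We denote its exponent by $E_n^{LZ}$, and put $p(\by)=\sum_{\bx}\tP(\bx)w(\bx,\by)$. Given $\by$, the guesswork is geometric, so $\bE\{G^\rho\mid\by\}\le C_\rho\,p(\by)^{-\rho}$ for a constant $C_\rho$.

\subsection{Mixing Classes}
At distance $k$, the \emph{past} is $(Y_t)_{t\le0}$ and the \emph{future} is $(Y_t)_{t\ge k}$. Let $A$ and $B$ range over past and future events of positive probability. Define
\[
\alpha(k)=\sup|P(A\cap B)-P(A)P(B)|,\quad
\phi(k)=\sup|P(B|A)-P(B)|,\quad
\psi(k)=\sup\Bigl|\frac{P(B|A)}{P(B)}-1\Bigr|.
\]
Let $\beta(k)$ be the total variation distance between the joint law of past and future and the product of their laws. Let $r(k)$ be their maximal correlation, usually called the $\rho$--mixing coefficient. We use the standard facts \cite{Bradley} that $\alpha\le\beta$, that $\alpha\le r$, and that
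\begin{equation}\label{cov}
|\mathrm{Cov}(F,F')|\le4\alpha(k)\|F\|_\infty\|F'\|_\infty
\end{equation}
for functions $F$ of the past and $F'$ of the future.

Throughout, $\lambda:\mathbb N\to(0,\infty)$ is nondecreasing. For $\kappa\in\{\alpha,\beta,r,\phi,\psi\}$, let $\calP_\kappa(\lambda)$ be the class of stationary sources over $\calY$ with $\kappa(k)\le2^{-\lambda(k)}$ for all sufficiently large $k$. We assume $|\calY|\ge2$.

\section{Main Results}\label{s:main}
The central condition is
\begin{equation}\label{window}
\lim_{n\to\infty}\ \sum_{k=n}^{2^n}\frac1{\lambda(k)}=0 .
\end{equation}

\subsection{Sources for Which LZ Guessing Is Optimal}
\begin{theorem}\label{t:direct}
Let $P$ be a stationary source satisfying at least one of the following:
\begin{enumerate}
\item[(a)] $\psi(k)<\infty$ for some $k$;
\item[(b)] $\liminf_{k\to\infty}\phi(k)^{1/k}=0$;
\item[(c)] $P\in\calP_\alpha(\lambda)$ for some $\lambda$ satisfying \eqref{window}.
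\end{enumerate}
Then $E_n^{LZ}-E_n^*\to0$ for every $W,d,D$ and $\rho$. In cases (a) and (b), both sequences converge. In case (a), their limit is $\lim_K e_K$, with $e_K$ defined in \eqref{eK}.
\end{theorem}
The proof is in Section~\ref{s:direct}. Case (a) covers all the sources in Theorems 1--3 of \cite{CM}. It also covers every function of a stationary finite Markov chain, including periodic and reducible ones.

\subsection{The Exact Thresholds}
\begin{theorem}\label{t:converse}
Fix any $\rho>0$ and any strategy $\calG$ for the lossless problem. In each of the following cases, the indicated class contains a source, supported on two letters, for which
\begin{equation}\label{fail}
\limsup_{n\to\infty}E_n(\calG)>\limsup_{n\to\infty}E_n^* .
\end{equation}
\begin{enumerate}
\item[(a)] Condition \eqref{window} fails, and the class is $\calP_\beta(\lambda)\cap\calP_r(\lambda)$.
\item[(b)] $\sup_k\lambda(k)/k<\infty$, and the class is $\calP_\phi(\lambda)$.
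\end{enumerate}
\end{theorem}
The proof is in Section~\ref{s:converse}. The strategy may depend on $\rho$ and $\lambda$, and no computational restriction is placed on it. Since $\alpha\le\min(\beta,r)$, the two theorems give the following characterization.

\begin{corollary}\label{c:main}
For every $\kappa\in\{\alpha,\beta,r,\phi,\psi\}$ and every $\lambda$, the following are equivalent.
\begin{enumerate}
\item[(i)] LZ guessing is asymptotically optimal for all $P\in\calP_\kappa(\lambda)$ and all $W,d,D,\rho$.
\item[(ii)] For some $\rho>0$, some strategy is asymptotically optimal in the lossless problem for all $P\in\calP_\kappa(\lambda)$.
\item[(iii)] Either $\kappa\in\{\alpha,\beta,r\}$ and \eqref{window} holds, or $\kappa=\phi$ and $\sup_k\lambda(k)/k=\infty$, or $\kappa=\psi$.
\end{enumerate}
\end{corollary}

Informally, a guesser working at length $n$ can afford to learn the statistics of blocks of length almost $\log n$. Only dependence at distances between $\log n$ and $n$ can hurt him, and distance $k$ can contribute about $1/\lambda(k)$ to the exponent. This explains the range of summation in \eqref{window}.

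\begin{remark}[The critical rate]
Let $L(t)=\ln t\cdot\ln\ln t\cdots$ be the product of all iterated logarithms of $t$ that exceed $1$. Since $L(e^t)=tL(t)$, we have $\int_t^{e^t}du/(uL(u))=1$ for all $t\ge1$. Hence, if $\lambda(k)=a(k)kL(k)$ with $a$ nondecreasing, \eqref{window} holds exactly when $a(k)\to\infty$. In particular, it can hold although $\sum_k1/\lambda(k)=\infty$. It fails for the super--exponential rate $2^{-k\log k}$.
\end{remark}

\subsection{The Size of the Loss}
\begin{theorem}\label{t:loss}
For every $\epsilon>0$ and every strategy $\calG$ for the lossless problem, there is a stationary source with $\phi(k)\le2^{-\epsilon k}$ such that, for all $\rho>0$,
\[
\liminf_{n\to\infty}E_n(\calG)\ge\rho\log|\calY|-\epsilon,
\qquad
\limsup_{n\to\infty}E_n^*\le(1+\rho)\epsilon .
\]
\end{theorem}
Thus every strategy can be made nearly as slow as exhaustive search, on an ergodic source whose optimal exponent is nearly zero. The proof is in Appendix~\ref{a:loss}.

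\section{Three Lemmas on the Probability of a Successful Guess}\label{s:lemmas}
Let $\omega$ be the smallest positive entry of $W$ divided by $|\calX|$, and put $C=1+(1+\rho)\log(2/\omega)$. Let $\calS=[0,2\log(1/\omega)/D]$ if $D>0$. If $D=0$, let $\calS=\{\infty\}$, with the convention $\infty\cdot0=0$. For $s\in\calS$, define
\[
u_s(x,y)=\sum_zW(z|x)2^{-sd(y,z)},
\]
and extend $u_s$ multiplicatively to words. Let $\calV_K$ be the set of distributions $V$ on $\calX^K$ with $V\ge\frac12|\calX|^{-K}$. For $V\in\calV_K$ and $y\in\calY^K$,
\[
(Vu_s)(y):=\sum_xV(x)u_s(x,y)\in[\omega^K/2,1].
\]
Finally, put
\begin{equation}\label{eK}
Z_K(s)=\min_{V\in\calV_K}\bE\{(Vu_s)(Y_1^K)^{-\rho}\},\qquad
e_K=\sup_{s\in\calS}\Bigl[\frac1K\log Z_K(s)-\rho sD\Bigr].
\end{equation}
Note that $1\le Z_K(s)\le2^{CK}$ and $0\le e_K\le C$.

A \emph{block system} specifies, for each $n$, disjoint intervals $B_1,\dots,B_m\subset[1,n]$ of a common length $K$, with $K\to\infty$ and $mK/n\to1$. The gaps may be unequal. The system is \emph{short} if $K=o(\log n)$. Our first lemma is a form of Ziv's inequality for such systems; compare \cite[Claim 3]{CM}.

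\begin{lemma}\label{l:ziv}
For a short block system, $\tP(\bx)\ge2^{-o(n)}\prod_iV(x_{B_i})$, uniformly in $\bx$ and $V\in\calV_K$.
\end{lemma}
\begin{proof}
Generate a random string by repeatedly choosing one of three equally likely actions: stop, append a uniform letter, or append a block drawn from $V$. Let $q$ be the law of the final string. The complete phrases $v_1,\dots,v_c$ of $\bx$ are distinct, so $\sum_jq(v_j)\le1$, and hence $\prod_jq(v_j)\le c^{-c}$.

Split each phrase into the blocks it contains entirely and single letters. At most $n-mK+cK$ single letters are used. Therefore
\[
c^{-c}\ge3^{-c-m}(3|\calX|)^{-(n-mK+cK)}\prod_iV(x_{B_i}).
\]
The lemma follows from \eqref{lzfacts}.
\end{proof}

\begin{lemma}\label{l:ball}
For a short block system, uniformly in $\by$,
\[
p(\by)\ge2^{-o(n)}\min_{s\in\calS}\max_{V\in\calV_K}2^{snD}\prod_i(Vu_s)(y_{B_i}).
\]
\end{lemma}
\begin{proof}
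Outside the blocks, fix channel inputs and outputs that have zero distortion from $\by$. The resulting channel factor is at least $\omega^{n-mK}$. By Lemma~\ref{l:ziv}, for every $V\in\calV_K$,
\[
p(\by)\ge2^{-o(n)}(V\times W^K)^m(A),
\]
where $A$ is the event that the total distortion on the blocks is at most $nD$. For $D=0$, this is the assertion.

Let $D>0$. For $t\ge0$, define
\[
R(t)=\min\sum_iD(T_i\|V\times W^K).
\]
The minimum is over $V\in\calV_K$ and distributions $T_i$ on $\calX^K\times\calZ^K$ whose expected distortions from the words $y_{B_i}$ sum to at most $t$. The function $R$ is convex and nonincreasing, with $0\le R\le n\log(1/\omega)$. Take $t=nD-n^{2/3}$, which is at least $nD/2$ for large $n$, and let $-s$ be a subgradient of $R$ at $t$. Since $R(0)\ge R(t)+st$, we have $s\in\calS$. The Gibbs variational formula gives
\[
R(t)+st=\min_{t'\ge0}[R(t')+st']=-\max_{V\in\calV_K}\sum_i\log(Vu_s)(y_{B_i}).
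\]
Choose $V$ and $T=\prod_iT_i$ attaining $R(t)$. Under $T$, the total distortion has mean at most $t$ and variance $O(nK)$, so $T(A)\to1$ uniformly in $\by$. By data processing,
\[
-\log(V\times W^K)^m(A)\le\frac{R(t)+1}{T(A)}=R(t)+o(n).
\]
As $st=snD-o(n)$, the lemma follows.
\end{proof}

The last lemma adapts Arikan's H\"older argument \cite{Arikan} to noisy guesses.
\begin{lemma}\label{l:holder}
Let $F:\calY^n\to[1,2^{Cn}]$, and put $M_F=\max_{\bx}\bE\{F(\bY)w(\bx,\bY)\}$. Uniformly in $F$ and in the strategy,
\[
\bE\{G^\rho\}\ge2^{-o(n)}\bigl(\bE\{F^{\rho\theta}\}\bigr)^{1+\rho}M_F^{-\rho}.
\]
\end{lemma}
\begin{proof}
We may assume that $G$ is almost surely finite. The event $G=i$ requires the $i$--th guess to succeed, so $\bE\{F\,\calI\{G=i\}\}\le M_F$. Averaging over uniform $\bx$ shows that $M_F\ge\omega^n$. With $N=\lceil(2^C/\omega)^n\rceil$, we obtain
\[
\bE\{F/G\}\le M_F\sum_{i\le N}\frac1i+\frac{2^{Cn}}N=O(n)M_F .
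\]
Now apply H\"older's inequality, $\bE\{F^{\rho\theta}\}\le(\bE\{F/G\})^{\rho\theta}(\bE\{G^\rho\})^\theta$.
\end{proof}

\section{Direct Part}\label{s:direct}
\subsection{Decoupled Blocks}
Consider the following two properties of a block system, each required uniformly over functions $f_i:\calY^K\to[1,2^{CK}]$:
\begin{align}
\bE\prod_if_i(Y_{B_i})&\le2^{o(n)}\prod_i\bE f_i(Y_{B_i}),\label{upper}\\
\bE\prod_if_i(Y_{B_i})&\ge2^{-o(n)}\prod_i\bE f_i(Y_{B_i}).\label{lower}
\end{align}

\begin{proposition}\label{p:blocks}
(i) If a short block system satisfies \eqref{upper}, then $E_n^{LZ}\le e_K+o(1)$.
(ii) If a block system satisfies \eqref{upper} and \eqref{lower}, then $E_n^*\ge e_K-o(1)$. In particular, $E_n^*\ge e_n-o(1)$ for every stationary source.
\end{proposition}
\begin{proof}
Let $V_s$ attain $Z_K(s)$.

(i) If $D>0$, round the minimizing $s$ in Lemma~\ref{l:ball} down to a multiple of $1/n$. This changes the bound by a bounded factor. Summing over the $O(n)$ grid points, or over $s=\infty$ alone if $D=0$, gives
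\[
p(\by)^{-\rho}\le2^{o(n)}\sum_s2^{-\rho snD}\prod_i(V_su_s)(y_{B_i})^{-\rho}.
\]
Take expectations and use \eqref{upper}.

(ii) Fix $s$, and put $Z=Z_K(s)$ and $f=(V_su_s)^{-1-\rho}$. Write $V_s$ as the average of the uniform distribution and a distribution $V'$. Moving $V'$ toward the point mass at $x$ cannot decrease the objective in \eqref{eK}. Differentiating, we find that for every $x\in\calX^K$,
\[
\bE\{f\,u_s(x,\cdot)\}\le\bE\{f\,V'u_s\}\le2\bE\{f\,V_su_s\}=2Z .
\]
Let $F(\by)=\prod_if(y_{B_i})$. Chernoff's bound gives $w(\bx,\by)\le2^{snD}\prod_iu_s(x_{B_i},y_{B_i})$. Applying \eqref{upper} to the functions $1+fu_s(x_{B_i},\cdot)$ yields $M_F\le2^{snD+o(n)}(3Z)^m$. By \eqref{lower}, $\bE\{F^{\rho\theta}\}\ge2^{-o(n)}Z^m$. Since $m=o(n)$, Lemma~\ref{l:holder} gives
\[
\bE\{G^\rho\}\ge2^{-\rho snD-o(n)}Z^m=2^{-\rho snD-o(n)}Z^{n/K},
\]
uniformly in $s$. For the last assertion, take the single block $[1,n]$.
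\end{proof}

\subsection{Proof of Theorem \ref{t:direct}}
\emph{Case (a).} Blocks separated by $k$ sites satisfy \eqref{upper}, with factor $(1+\psi(k))^m$. Let $K=K(n)$ tend to infinity slowly, along values for which $e_K$ tends to its lower limit. Proposition~\ref{p:blocks} gives
\[
e_n-o(1)\le E_n^*\le E_n^{LZ}\le\liminf_{K\to\infty}e_K+o(1).
\]
Hence all three sequences converge to the same limit.

\emph{Case (b).} Choose $k_j\to\infty$ with $\phi(k_j)\le2^{-Cjk_j-1}$. Use blocks of length $K_j=jk_j$, separated by $k_j$ sites. Conditioning on the earlier blocks changes the mean of $f_i$ by at most $1/2$. Since this mean is at least $1$, \eqref{upper} and \eqref{lower} hold with factors $2^{\pm m}$. Let $j=j(n)$ tend to infinity slowly, along a subsequence on which $e_{K_j}$ converges, and apply Proposition~\ref{p:blocks}.

\emph{Case (c).} Summing $1/\lambda$ over $[k/2,k]$ shows that \eqref{window} implies $\lambda(k)/k\to\infty$. Put $K=\lfloor\sqrt{\log n}\rfloor$ and
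\[
g_j=\min\{k\ge\sqrt K:\lambda(k)\ge2^{j+1}CK\},\qquad j\ge1 .
\]
Place as many blocks of length $K$ as fit in $[1,n]$, from left to right. After block $i$, leave $g_j$ sites, where $2^{j-1}$ is the largest power of two dividing $i$.

The two halves of a dyadic group of $2^j$ blocks are separated by $g_j$ sites; the last group may be incomplete. For large $n$, \eqref{cov} bounds the absolute covariance of the corresponding products of the $f_i$ by
\[
4\cdot2^{-2^{j+1}CK}2^{2^jCK}\le\tfrac12 .
\]
Both products are at least $1$, so separating their expectations changes the value by a factor in $[1/2,2]$. After $m-1$ such steps, we obtain \eqref{upper} and \eqref{lower} with factors $2^{\pm m}$.

It remains to check that $mK/n\to1$. We have
\[
g_j\le\sqrt K+1+\bigl|\{k\ge\sqrt K:\lambda(k)<2^{j+1}CK\}\bigr| .
\]
If $2^{j-1}\le m$, every $k$ counted here has $\lambda(k)<4Cn$, and hence $k\le n$ for large $n$. Exchanging the order of summation, the total length of the first $m$ gaps is at most
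\[
m\sum_{j:\,2^{j-1}\le m}2^{1-j}g_j
\le2m(\sqrt K+1)+8Cn\sum_{\sqrt K\le k\le n}\frac1{\lambda(k)} .
\]
With $t=\lceil\sqrt K\rceil$, the last range is eventually covered by $[t,2^t]\cup[2^t,2^{2^t}]$. The bound is therefore $o(n)$ by \eqref{window}. Since block $m+1$ does not fit, $mK=n-o(n)$. Proposition~\ref{p:blocks} completes the proof.\qed

\section{Converse Part}\label{s:converse}
We perturb a memoryless source so as to enlarge the probability of a secret set of words. The set will be large enough to burden a guesser who does not know it, and small enough to be harmless to one who does. Each perturbation vanishes when a sufficiently long stretch of its letters is hidden, and this controls the mixing rate. We first describe the common construction, and then treat the two cases of Theorem~\ref{t:converse}.

\subsection{Sources with a Secret}\label{s:secret}
Let $P_0$ be the binary memoryless source with $P_0(1)=1/3$, and write $\bE_0$ for its expectation. Put $\Sigma=P_0(0)^\theta+P_0(1)^\theta$, and let $Q$ be the memoryless source with $Q(y)=P_0(y)^\theta/\Sigma$. In single--letter terms, set
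\[
\Delta=D(Q\|P_0)>0,\qquad \bar E=(1+\rho)\log\Sigma=\rho H(Q)-\Delta .
\]
Since $1/3<Q(1)<1/2$, we have $\Delta<H(Q)$. We will first fix $\eta\in(0,\Delta/8]$, and then a large integer $h$. Terms denoted $o_h(1)$ vanish as $h\to\infty$.

\emph{Symbols.} Put $q=\lceil\sqrt h\rceil$. Let $\calC$ consist of the words $0^q1v1$ of length $h$ in which $v$ does not contain $0^q$. Such a word ends in $1$ and contains $0^q$ only at its beginning. Hence two occurrences of words of $\calC$ either coincide or are disjoint. Reserve three words of $\calC$ as \emph{control symbols} $\#,\bar0,\bar1$. The others form the set $\calD$ of \emph{data symbols}.

Under both $P_0$ and $Q$, a random $v$ avoids $0^q$ with probability tending to one. Thus $P_0(\calD)=2^{-o(h)}$. As there are at most $h+1$ types, there is also a set $T\subset\calD$ of words of a single type, tending to $Q$, with
\[
|T|=2^{hH(Q)+o(h)},\qquad P_0(T)=2^{-h\Delta+o(h)} .
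\]
Put
\[
b=2^{h\eta},\qquad M=\lceil b^{(1+\theta)/2}\rceil .
\]
Discard fewer than $M$ words from $T$, and divide it into classes $T_1,\dots,T_M$ of equal size. Let $\pi=P_0(T_1)/P_0(\calD)$ and $\zeta=\pi/(1-\pi)$. For large $h$,
\begin{equation}\label{zeta}
P_0(T_i)\le\zeta\le2^{-h\Delta},\qquad Q(T_i)\le1/M .
\end{equation}

\emph{Templates.} A \emph{template} is a word over $\{\#,\bar0,\bar1,\square\}$ with $\ell\ge1$ squares and at most $2\ell$ symbols. It comes with a weight $\nu\in[1,b^\ell]$, a partition of its squares into consecutive \emph{groups}, and distinct labels on its squares. A \emph{secret} $\xi$ assigns a class index $\xi_c\in\{1,\dots,M\}$ to each label $c$.

A \emph{placement} $I$ is a template positioned on an interval of sites, also denoted $I$, with $h$ sites per symbol. It \emph{occurs} in a binary string if its control symbols match and its squares hold data symbols. In that case, the \emph{bit} $\sigma_c$ of the square labelled $c$ is $1$ if its symbol lies in $T_{\xi_c}$, and $0$ otherwise. Define
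\[
\chi_I=\nu\,\calI\{I\text{ occurs}\}\prod_{\text{groups }\Gamma}
\Bigl(\calI\{\sigma_\Gamma\equiv1\}-\zeta^{|\Gamma|}\calI\{\sigma_\Gamma\equiv0\}\Bigr).
\]
Since $\pi^g=\zeta^g(1-\pi)^g$, we have the following \emph{cancellation property}: integrating $\chi_I$ under $P_0$ over the squares of any one group gives zero, whatever the other letters are. Moreover,
\begin{equation}\label{product}
|\chi_I|\le\prod_{\text{squares }c}b\max\bigl\{\calI\{\text{square $c$ holds a word of }T_{\xi_c}\},\ \zeta\bigr\},
\end{equation}
and consequently
\begin{equation}\label{norms}
\bE_0|\chi_I|\le(2b\zeta)^\ell,\qquad \bE_0\chi_I^2\le(2b^2\zeta)^\ell .
\end{equation}

\emph{The source.} Given a family of templates and a finite set $\Lambda\subset\mathbb Z$, let
\begin{equation}\label{density}
f_\Lambda=\sum_{\calJ}\prod_{I\in\calJ}\chi_I .
\end{equation}
Here $\calJ$ runs over all collections of pairwise disjoint placements within $\Lambda$, including the empty one. By cancellation, $\bE_0f_\Lambda=1$. We call the family \emph{admissible} if the following hold for every secret.
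\begin{enumerate}
\item[(A1)] At most $2^\ell$ templates have $\ell$ squares.
\item[(A2)] For every interval $\Lambda$, we have $f_\Lambda>0$. If $\Lambda$ is cut into two intervals $\Lambda_-$ and $\Lambda_+$, then $f_\Lambda\ge\frac15f_{\Lambda_-}f_{\Lambda_+}$.
\item[(A3)] There is an infinite sequence of templates, having $o(\ell)$ control symbols, such that $f_I\ge b^\ell$ whenever one of them occurs at $I$ with all bits equal to $1$.
\end{enumerate}

\begin{proposition}\label{p:secret}
Let $h$ be sufficiently large in terms of $\rho$ and $\eta$, and consider an admissible family. For every secret $\xi$, the laws $f_\Lambda P_0$ converge to a stationary source $P_\xi$ as the interval $\Lambda$ increases to $\mathbb Z$. For every strategy $\calG$, some $P_\xi$ satisfies \eqref{fail}.
\end{proposition}
\begin{proof}
\emph{Existence.} Consider the marginal on an interval of length $n$. By cancellation, only collections all of whose members meet this interval contribute. At most $2^\ell(n+2h\ell)$ placements with $\ell$ squares meet it. By \eqref{norms}, the $L^1$ norms of all contributing terms sum to at most
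\[
\exp\Bigl\{\sum_{\ell\ge1}(n+2h\ell)(4b\zeta)^\ell\Bigr\}<\infty .
\]
The marginal therefore converges to the sum over all such collections in $\mathbb Z$. These limits are consistent, shift--invariant probability laws.

\emph{The informed guesser.} Let $t_{\calJ}(\by)$ be the contribution of $\calJ$ to the marginal on $[1,n]$. We bound $\sum_{\by}|t_{\calJ}(\by)|^\theta$ using \eqref{product} and the identity $P_0(\by)^\theta=\Sigma^nQ(\by)$. A square outside $[1,n]$ is integrated under $P_0$, and contributes at most $(2b\zeta)^\theta$. A square inside $[1,n]$ is averaged under $Q$, and contributes at most $b^\theta(1/M+\zeta^\theta)$. At most two squares straddle the boundary, and each contributes at most $b^\theta$. Thus
\[
\sum_{\by}|t_{\calJ}(\by)|^\theta\le C_h\Sigma^n\prod_{I\in\calJ}\epsilon^{\ell(I)},
\qquad \epsilon=b^\theta(1/M+2\zeta^\theta)=o_h(1),
\]
with $C_h$ independent of $n$, $\calJ$ and $\xi$. By subadditivity of $t\mapsto t^\theta$,
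\[
\sum_{\by}P_\xi(\by)^\theta\le C_h\Sigma^n\exp\Bigl\{\sum_{\ell\ge1}(n+2h\ell)(2\epsilon)^\ell\Bigr\}.
\]
Hence \eqref{arikan} gives, uniformly in $\xi$,
\begin{equation}\label{informed}
\limsup_{n\to\infty}E_n^*\le\bar E+o_h(1).
\end{equation}

\emph{The given strategy.} Place a template from (A3) so that it occupies $[1,n]$; then $n=h\ell+o(\ell)$. Let $\Omega$ be the set of words obtained by filling its squares with members of $T$. These words are equiprobable under $P_0$, with $|\Omega|=|T|^\ell$ and $P_0(\Omega)=P_0(T)^\ell2^{-o(\ell)}$. Let $\Omega_\xi\subset\Omega$ consist of the words with all bits equal to $1$, so that $|\Omega_\xi|=M^{-\ell}|\Omega|$. Applying (A2) at both ends of $[1,n]$, and then (A3), gives
\[
P_\xi(\by)\ge\tfrac1{25}\,b^\ell P_0(\by),\qquad\by\in\Omega_\xi .
\]

Call $\by$ \emph{hard} if $\Pr\{G>|\Omega|/4\mid\by\}\ge1/2$. By \eqref{arikan}, at least half of the words of $\Omega$ are hard. Choose the $\xi_c$ independently and uniformly. The fraction of hard words in $\Omega_\xi$ has mean at least $1/2$, so it is at least $1/4$ with probability at least $1/3$. By the reverse Fatou lemma, some $\xi$ has this property for infinitely many templates from (A3). At the corresponding lengths,
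\[
\bE\{G^\rho\}\ge\tfrac1{200}\,(b/M)^\ell P_0(\Omega)\,(|\Omega|/4)^\rho .
\]
It follows that
\[
\limsup_{n\to\infty}E_n(\calG)\ge\bar E+\frac{\eta(1-\theta)}2-o_h(1).
\]
For large $h$, this exceeds the bound in \eqref{informed}.
\end{proof}

To estimate mixing at distance $k$, take an interval $\Lambda\supset[0,k]$ and cut it after site $\lfloor k/2\rfloor$. Write $f_\pm=f_{\Lambda_\pm}$. At most one member of a collection crosses the cut, so
\begin{equation}\label{cut}
f_\Lambda=f_-f_++\sum_{I\text{ crossing the cut}}\chi_If_{\Lambda\setminus I}.
\end{equation}
Here $f_{\Lambda\setminus I}$ is the product of the densities to the left and to the right of $I$. Put $\mu=f_\Lambda P_0$ and $\tilde\mu=f_-f_+P_0$. The past and the future are independent under $\tilde\mu$.

Call $I$ \emph{erased} if one of its groups lies in $[1,k-1]$. By cancellation, an erased term of \eqref{cut} does not affect the joint law of past and future. Our bounds on the remaining terms will be uniform in $\Lambda$. They therefore pass to $P_\xi$ for cylinder events and functions, and then by approximation to the mixing coefficients.

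\subsection{Absolute Regularity and Maximal Correlation}
We prove Theorem~\ref{t:converse}(a). Put $a=\Delta/4$, and replace $\lambda(k)$ by $\max\{\lambda(k),ak\}$. This can only shrink the class, and \eqref{window} still fails. Indeed, either only finitely many values change, or the new sum over $[k/2,k]$ is at least $1/(2a)$ for infinitely many $k$. Fix $S>0$ such that the sums in \eqref{window} exceed $3S$ infinitely often, and put
\[
\eta=\min\{\Delta/8,\ a^2S/32\}.
\]

For a power of two $K$, let $J=\lfloor\sqrt K\rfloor$ and $\ell_j=2^jK$ for $0\le j\le J$. Let $g_j$ be the largest power of two $g\ge K$ satisfying
\begin{equation}\label{gj}
\lambda(4hg)\le ah\ell_j,
\end{equation}
and put $g_j=0$ if there is none. Then $g_j$ is nondecreasing, $g_j\le\ell_j/4$, and $g_0=0$. The failure of \eqref{window} enters only through the following claim, proved in Appendix~\ref{a:stages}.

\begin{claim}\label{c:stages}
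If $ah\ge1$, then $\sum_{j=1}^J(g_j-g_{j-1})/\ell_j\ge aS/32$ for infinitely many powers of two $K$.
\end{claim}

Select infinitely many such $K\ge4$, with distinct values of $J$, and call them \emph{stages}. For each stage, the claim provides $t\in(0,ah]$ such that the numbers $\gamma_j=t(g_j-g_{j-1})$ satisfy
\begin{equation}\label{gains}
\sum_{u=1}^j\gamma_u\le ahg_j\quad(j\le J),\qquad\sum_{j=1}^J\frac{\gamma_j}{\ell_j}=h\eta .
\end{equation}
Define $\nu_0=1$ and $\nu_j=2^{\gamma_j}\nu_{j-1}^2$. Then $1\le\nu_j\le b^{\ell_j}$ and $\nu_J=b^{\ell_J}$.

\emph{The templates.} A stage has $2^J$ \emph{frames}. Each consists of $\#$, its address written with $J$ digits $\bar0,\bar1$, and $K$ squares. Every square of every frame of every stage receives its own label. A \emph{level--$j$ word} is the concatenation, in order, of the frames whose addresses form an interval $[i2^j,(i+1)2^j)$. The templates are the level--$j$ words with $g_j>0$. Such a template has weight $\nu_j$, and its squares are divided into consecutive groups of size $g_j$.

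Each frame contains $\#$ only at its start, and its header identifies its stage and address. Thus two occurrences of frames coincide or are disjoint. Consequently, occurrences of words of any levels and stages are nested or disjoint. Let $F_j$ be the value of $f_I$ on an occurrence $I$ of a level--$j$ word, as a function of its bits. Then $f_\Lambda$ is the product of these values over the maximal occurrences in $\Lambda$, and
\[
F_0=1,\qquad F_j=F_{j-1}\otimes F_{j-1}+\chi_j .
\]
Here $\otimes$ denotes the product over the two halves, and $\chi_j$ is the perturbation of the whole word, taken to be zero if $g_j=0$. The next claim is proved in Appendix~\ref{a:positive}.

\begin{claim}\label{c:positive}
For large $h$, in every stage, $F_j\ge(1-2^{-K})F_{j-1}\otimes F_{j-1}$ for $1\le j\le J$. Also, $F_j\ge\nu_j$ when all bits equal $1$.
\end{claim}

A cut destroys at most $J$ nested occurrences of positive level. Since $(1-2^{-K})^{2^J}\ge1/2$, the claim gives
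\begin{equation}\label{half}
f_\Lambda\ge\tfrac12f_{\Lambda_-}f_{\Lambda_+}>0,\qquad
f_{I'}\ge\tfrac12\ \text{ for each subinterval $I'$ of an occurrence}.
\end{equation}
This proves (A2). The level--$J$ words satisfy (A3). A template with $\ell$ squares comes from a stage with $J\le\sqrt\ell$, and each stage supplies at most $2^{J-1}$ of them, so (A1) holds. By Proposition~\ref{p:secret}, it remains to bound the mixing coefficients.

\emph{The mixing rate.} The frames of one group of a level--$j$ placement occupy at most $2hg_j$ sites, and these stretches tile the placement. A placement crossing the cut is therefore erased if $k\ge4hg_j$. By \eqref{gj}, a crossing placement with $\ell$ squares that is not erased satisfies $\lambda(k)\le ah\ell$.

Where $\chi_I\ne0$, \eqref{half} gives $f_{\Lambda\setminus I}\le16f_-f_+$. Hence
\[
\Bigl\|\frac{\chi_If_{\Lambda\setminus I}}{f_-f_+}\Bigr\|_{L^2(\tilde\mu)}^2
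\le16\,\bE_0\{\chi_I^2f_{\Lambda\setminus I}\}=16\,\bE_0\chi_I^2\le16\bigl(2^{1-3h\Delta/4}\bigr)^\ell .
\]
At most $2h\ell\,2^\ell$ placements with $\ell$ squares cross the cut. Restricted to the past and the future, $\mu$ thus has a density $1+u$ with respect to $\tilde\mu$, where
\[
\|u\|_2\le\sum_{\ell:\,ah\ell\ge\lambda(k)}8h\ell\bigl(2^{3/2-3h\Delta/8}\bigr)^\ell
\le2^{-\lambda(k)}\sum_{\ell\ge1}8h\ell\bigl(2^{3/2-h\Delta/8}\bigr)^\ell
\le\tfrac14\,2^{-\lambda(k)}
\]
for large $h$. Also, $1+u\ge1/2$ by \eqref{half}.

The joint law and its two marginals are each within total variation $\|u\|_2/2$ of their counterparts under $\tilde\mu$. Therefore $\beta(k)\le2^{-\lambda(k)}$. Next, let $F$ and $F'$ be functions of the past and the future, centered under $\tilde\mu$. With norms taken in $L^2(\tilde\mu)$,
\[
|\mathrm{Cov}_\mu(F,F')|=\bigl|\bE_{\tilde\mu}\{FF'u\}-\bE_{\tilde\mu}\{Fu\}\,\bE_{\tilde\mu}\{F'u\}\bigr|
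\le2\|u\|_2\|F\|_2\|F'\|_2 .
\]
Since $1+u\ge1/2$, we have $\mathrm{Var}_\mu F\ge\frac12\|F\|_2^2$, and likewise for $F'$. The correlation is thus at most $4\|u\|_2$, and $r(k)\le2^{-\lambda(k)}$.\qed

\subsection{$\phi$--Mixing}
We prove Theorem~\ref{t:converse}(b). Suppose that $\lambda(k)\le Lk$ for all $k$, with $L$ a constant. Put $\delta=\min\{1/2,\Delta/(20L)\}$ and $\eta=\delta\Delta/4$. For large $h$, \eqref{zeta} gives
\[
b\ge2,\qquad b\zeta^\delta\le\tfrac13,\qquad2b\zeta\le2^{-h\Delta/2}.
\]

\emph{The templates.} Use the words $\#\square^\ell$, $\ell\ge1$, with weight $b^\ell$ and labels $1,\dots,\ell$. Form the groups from left to right: when $x$ squares remain, the next group takes $\lceil\delta x\rceil$ of them.

Occurrences with different left endpoints are disjoint, so $f_\Lambda$ factors over the maximal occurrences. On an occurrence of $\#\square^\ell$, the factor is $F_\ell=\sum_{i=0}^\ell\chi_i$, where $\chi_i$ belongs to the prefix $\#\square^i$ and $\chi_0=1$. Let $z$ be the number of initial bits equal to $1$. For $i\le z$, we have $\chi_i=b^i$. If $i>z$ and $\chi_i\ne0$, a group of zeros starts at square $z+1$, and its size is at least $\delta(i-z)$. Then $|\chi_i|\le b^z(b\zeta^\delta)^{i-z}$. Summing gives
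\begin{equation}\label{prefix}
\tfrac12b^z\le F_\ell\le\tfrac52b^z .
\end{equation}
A cut replaces at most one factor $F_\ell$ by some $F_i$ with $i<\ell$, so (A2) follows. Properties (A1) and (A3) are immediate. It remains to bound $\phi$.

\emph{The mixing rate.} Consider a crossing placement with $i$ squares entirely to the left of the cut, and put $x=\ell-i\ge1$. The size $g$ of the group containing square $i+1$ satisfies $g\le\delta(x+g)+1$, so $g\le2\delta x+2$. This group lies within $h(2\delta x+3)$ sites of the cut. For large $k$, the placement is therefore erased unless
\begin{equation}\label{far}
x\ge k/(5\delta h).
\end{equation}

Suppose that $\chi_I\ne0$. If $z<i$, the first $i$ bits include at least $\min\{i-z,\delta(\ell-z)\}\ge\delta(i-z)$ zeros. In all cases, then, the first $i$ factors in \eqref{product} have product at most $b^{\min(i,z)}$, which is at most $2F_i$ by \eqref{prefix}. Moreover, $f_-$ equals $F_i$ times the density to the left of $I$. Bound the factor of square $i+1$ by $b$, and integrate over the sites of $\Lambda_+$ only. This gives
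\[
\int|\chi_I|f_{\Lambda\setminus I}\,dP_0(y_{\Lambda_+})\le2b(2b\zeta)^{x-1}f_- .
\]
For a fixed string on $\Lambda_-$, at most $h$ left endpoints give a nonzero integral. Indeed, the initial $\#$ must either straddle the cut or be the last complete $\#$ in $\Lambda_-$. Summing over these endpoints and over \eqref{far}, we obtain, for all past events $A$ and future events $B$,
\[
|\mu(A\cap B)-\tilde\mu(A)\tilde\mu(B)|\le\epsilon_k\tilde\mu(A),\qquad
\epsilon_k=O\bigl(2^{-k\Delta/(10\delta)}\bigr)=O(2^{-2Lk}).
\]
Taking $B$ or $A$ to be the whole space gives $|\mu(A)-\tilde\mu(A)|\le\epsilon_k\tilde\mu(A)$ and $|\mu(B)-\tilde\mu(B)|\le\epsilon_k$. Once $\epsilon_k\le1/2$, it follows that
\[
|\mu(A\cap B)-\mu(A)\mu(B)|\le3\epsilon_k\tilde\mu(A)\le6\epsilon_k\mu(A).
\]
Thus $\phi(k)\le2^{-\lambda(k)}$ for all large $k$, and Proposition~\ref{p:secret} completes the proof.\qed

\appendix
\section{Appendix: Remaining Proofs}
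\subsection{Proof of Claim \ref{c:stages}}\label{a:stages}
Suppose that $k\ge4hK$ and $\lambda(k)\le ah\ell_j$. The power of two $g$ with $4hg\le k<8hg$ is at least $K$ and satisfies \eqref{gj}, so $k<8hg_j$. Hence
\[
8hg_j\ge\bigl|\{k\ge4hK:\lambda(k)\le ah\ell_j\}\bigr| .
\]
For $k\ge4hK$, we have $\lambda(k)\ge ah\ell_2$. The least $j$ with $\lambda(k)\le ah\ell_j$ therefore satisfies $j\ge2$ and $ah\ell_j<2\lambda(k)$. Summation by parts now gives
\begin{equation}\label{abel}
\sum_{j=1}^J\frac{g_j-g_{j-1}}{\ell_j}\ge\frac12\sum_{j=1}^J\frac{g_j}{\ell_j}
\ge\frac a{32}\sum_{\substack{k\ge4hK\\ \lambda(k)\le ah\ell_J}}\frac1{\lambda(k)} .
\end{equation}
The last sum includes every $k\in N_K:=[4hK,2^{J/2}]$ with $\lambda(k)\le k^2$. The other members of $N_K$ contribute $O(1/K)$ to $\sum_{k\in N_K}1/\lambda(k)$.

For large $n$, choose powers of two $K_1\in[n/(8h),n/(4h)]$ and $K_2\in[4n^2,8n^2]$. Then $N_{K_1}\supset[n,32hn^2]$ and $N_{K_2}\supset[32hn^2,2^n]$. Whenever the sum in \eqref{window} exceeds $3S$, the sum over one of these two intervals exceeds $3S/2$. Thus the last sum in \eqref{abel} is at least $S$ for infinitely many $K$.\qed

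\subsection{Proof of Claim \ref{c:positive}}\label{a:positive}
We use induction on $j$. If $g_j=0$, then $F_u=\nu_u=1$ for all $u\le j$, so assume that $g_j\ge K$. The induction hypothesis gives $F_{j-1}>0$. If all bits equal $1$, then $F_j\ge\chi_j=\nu_j$.

For the first assertion, we need only consider $\chi_j<0$. Then $p\ge1$ groups consist of zeros, the others consist of ones, and $|\chi_j|=\nu_j\zeta^{pg_j}$. Put $\hat F_u=F_u/\nu_u$. By induction, for $1\le u<j$,
\[
\hat F_u\ge2^{-\gamma_u-1}\hat F_{u-1}\otimes\hat F_{u-1}.
\]
Apply this inequality down the dyadic tree, stopping at frames and at words with all bits equal to $1$. At these stopping points, $\hat F_u\ge1$. At most $p(1+g_j/\ell_u)$ words of level $u$ contain a zero bit. Therefore $F_{j-1}\otimes F_{j-1}\ge\nu_j2^{-X}$, where
\[
X=p\sum_{u=1}^j(\gamma_u+1)\Bigl(1+\frac{g_j}{\ell_u}\Bigr)\le pg_j(ah+h\eta+2).
\]
Here we used \eqref{gains}, $j\le K\le g_j$ and $\sum_u1/\ell_u\le1$. Since $a+\eta\le3\Delta/8$, we have $X\le pg_j(h\Delta-1)$ for large $h$, independently of the stage. By \eqref{zeta},
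\[
\frac{|\chi_j|}{F_{j-1}\otimes F_{j-1}}\le\zeta^{pg_j}2^X\le2^{-pg_j}\le2^{-K}.
\]
This completes the induction.\qed

\subsection{Proof of Theorem \ref{t:loss}}\label{a:loss}
Put $p=2^{-\epsilon}$. Mark each integer independently with probability $1-p$, and let $A_t\ge0$ be the distance from $t$ to the latest mark at or before $t$. For a sequence $\xi_0,\xi_1,\ldots$ in $\calY$, define $Y_t=\xi_{A_t}$. If $[1,k]$ contains a mark, the future is determined by the marks at positive times. Coupling these marks gives $\phi(k)\le p^k$.

Let $\xi_0,\dots,\xi_{R-1}$ all equal one fixed letter. Then $\bY$ is determined by $A_1$ and the set $\{t\in[1,n]:A_t\ge R\}$. This set is a union of intervals separated by at least $R$ sites. If $R$ is large enough, it takes at most $2^{\epsilon n}$ values for all large $n$. Hence
\[
\sum_{\by}P(\by)^\theta\le2^{\epsilon n}\sum_{j\ge0}p^{j\theta},
\]
and \eqref{arikan} gives the bound on $E_n^*$.

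Choose the remaining $\xi_j$ independently and uniformly, and put $\by_n=(\xi_0,\dots,\xi_{n-1})$. By \eqref{arikan}, the mean over $\xi$ of $\Pr\{G\le|\calY|^{n-R}/n^2\mid\by_n\}$ is at most $n^{-2}$ for $n\ge R$. By Markov's inequality and the Borel--Cantelli lemma, some $\xi$ makes this probability at most $1/2$ for all large $n$. Since $P(\by_n)\ge(1-p)p^{n-1}$, for these $n$ and every $\rho>0$,
\[
\bE\{G^\rho\}\ge\tfrac12(1-p)p^{n-1}\bigl(|\calY|^{n-R}/n^2\bigr)^\rho .
\]
This gives the bound on $E_n(\calG)$.\qed

\end{document}
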